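\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\one}{\ensuremath{(\mathrm{i})}}
\newcommand{\two}{\ensuremath{(\mathrm{ii})}}
\newcommand{\three}{\ensuremath{(\mathrm{iii})}}
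\newcommand{\Dperf}{D_{\operatorname{perf}}}
\newcommand{\Knumc}{K^{\operatorname{num}}_c}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{Supp}

\begin{document}

\title[Nef divisors via Riemann--Roch]{Nef divisors for complexes with compact support\\ via Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{BCZ17}, Bayer, Craw and Zhang attached a nef divisor class to a family of Bridgeland-semistable complexes with compact support, and characterised its curves of degree zero by S-equivalence. We give a short proof of their whole theorem, valid on every separated scheme of finite type over an algebraically closed field.

Short proofs of nefness were found recently by Haiden--Katzarkov--Kontsevich--Pandit and by Mizuno--Yoshida. The new point here is that both directions of the S-equivalence criterion are just as elementary. They follow from Riemann--Roch on the curve, the finite-dimensionality of Hom spaces and the Jordan--H\"older theorem, with no family of t-structures.
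\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The Positivity Lemma of Bayer and Macr\`i \cite{BM14} turns a stability condition on a smooth projective variety into a nef divisor class on the base of any family of semistable objects, and it identifies the curves on which that class has degree zero. Both halves matter for wall-crossing: the first produces nef classes, and the second detects the boundary of the nef cone. Bayer, Craw and Zhang \cite{BCZ17} proved the corresponding theorem for complexes with compact support on a scheme $Y$ that may be singular and non-proper.

Most of their proof \cite[Sections~2--4]{BCZ17} is spent adapting the constant families of t-structures of Abramovich and Polishchuk \cite{AP06,Pol07} to this setting. The purpose of this note is to show that the positivity statements can be proved inside the derived category of $Y$, without any t-structure on a product.

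\subsection{The main result}
Write $D_c(Y)$ for the category of bounded coherent complexes on $Y$ whose support is proper, and $\Knumc(Y)$ for its Grothendieck group modulo the classes that pair to zero with all perfect complexes. Stability conditions for compact support and families of semistable objects are meant as in \cite{BCZ17}; see Definitions~\ref{def:stab} and~\ref{def:family}. A family $\cE$ over $S$ is the kernel of an integral functor $\Phi_\cE\colon D_c(S)\to D_c(Y)$.

\begin{theorem}\label{thm:main}
Let $Y$ and $S$ be separated schemes of finite type over an algebraically closed field $\kk$. Fix a numerical stability condition $\sigma=(Z,\cP)$ for compact support on $Y$, and a family $\cE\in D(Y\times S)$ of $\sigma$-semistable objects of class $\vv$ with $\supp(\cE)$ proper over $S$. There is a class $\ell_{\cE,\sigma}\in N^1(S)$ such that
\begin{equation}\label{eqn:ell}
\ell_{\cE,\sigma}\cdot C=\Im\left(\frac{Z(\Phi_\cE(\cO_C))}{-Z(\vv)}\right)
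\end{equation}
for all proper curves $C\subseteq S$. This class is nef, and for each such curve:
\begin{enumerate}
\item[\one] if $\ell_{\cE,\sigma}\cdot C=0$, then the objects $\cE_c$ for $c\in C$ are all S-equivalent;
\item[\two] if $\ell_{\cE,\sigma}\cdot C>0$, then for every $c\in C$ there are only finitely many $c'\in C$ such that $\cE_{c'}$ is S-equivalent to $\cE_c$.
\end{enumerate}
Thus the degree on $C$ is zero when the objects over two general points of $C$ are S-equivalent, and it is positive otherwise.
\end{theorem}

This contains the main result \cite[Theorem~1.2.1]{BCZ17}, in which $Y$ is normal and quasi-projective and $\kk$ has characteristic zero. It also contains the more general \cite[Theorem~6.1.4]{BCZ17}, in which $\Knumc(Y)$ is assumed to have finite rank; that assumption always holds, by Lemma~\ref{lem:rank}.

\subsection{Functors from a curve}
All of the positivity comes from the following statement, in which neither $Y$ nor the kernel $\cE$ appears.

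\begin{theorem}\label{thm:curve}
Let $\cD$ be a $\kk$-linear triangulated category in which every space $\Hom(A,B)$ has finite dimension, and let $(Z,\cP)$ be a stability condition on $\cD$ such that $\cP(1)$ has finite length. Let $C$ be a smooth projective curve, and let $\Phi\colon D(C)\to\cD$ be a $\kk$-linear exact functor with $E_c:=\Phi(\cO_c)\in\cP(1)$ for all $c\in C$. Set $d:=\Im Z(\Phi(\cO_C))$. Then:
\begin{enumerate}
\item[\one] $d\geq 0$;
\item[\two] if $d=0$, then all the objects $E_c$ are S-equivalent;
\item[\three] if one S-equivalence class contains $E_c$ for infinitely many $c\in C$, then $d=0$.
\end{enumerate}
\end{theorem}

A count of sections shows that an object with positive phases has no nonzero map to $\Phi(L)$ when the line bundle $L$ is sufficiently negative. This and the dual statement give \one. For \two, the multiplicity of a given stable factor in $E_c$ extends to a linear function of divisors that respects linear equivalence and is non-negative on effective divisors, so it is a multiple of the degree. For \three, we find an object $G$ of the heart with $\Im Z(G)=d$, and a map $G\to\Phi(\cO_C)$ that is injective on $H^0$ and vanishes at infinitely many points of $C$. The same count of sections then forces $G=0$.

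\subsection{Additional background}
The proofs in \cite[Section~3]{BM14} and \cite{BCZ17} build a t-structure on $Y\times C$ from a Noetherian heart on $Y$. They use the open heart property to place the family in the new heart, and they filter a family of S-equivalent objects by constant families twisted by line bundles. The exposition in \cite[Section~8]{MS17} also relies on this t-structure, after deforming $\sigma$ to make its heart Noetherian. None of these steps occurs below. We do keep two ideas from \cite{BM14}: one may replace $\cO_C$ by any line bundle $L$, and in degree zero the stable factors of $\Phi(L)$ control those of the fibres.

The closest earlier arguments are two recent direct proofs of nefness. Haiden, Katzarkov, Kontsevich and Pandit \cite[Definition~2.14, Theorem~2.16]{HKKP26} treat a curve of objects as an exact functor, as we do, and prove that its degree is non-negative under representability hypotheses. Mizuno and Yoshida \cite[Lemma~2.2]{MY26} show, on a complex projective scheme, that the phases of $\Phi(\cO_C)$ lie in $[0,1]$. They use the triangle \eqref{eqn:triangle} below, and take determinants of the maps \eqref{eqn:cov} and \eqref{eqn:contra} in the ranges where these are bijective. Part \one\ of Theorem~\ref{thm:curve} should therefore be credited to these authors, and our Step~1 is a variant of the proof in \cite{MY26}. Counting sections requires only injectivity, so unlike the determinant it also applies to test objects in the heart, which is what \three\ needs.

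Those two statements do not cover the case of equality. Recent work on moduli spaces takes the S-equivalence criterion from \cite{BM14}; see \cite[Theorem~21.25]{BLM+21}, \cite[Theorem~1.9]{MY26} and the introduction to \cite{NTT26}. The contribution of this note is the proof of \two\ and \three; we know of no earlier proof of the criterion that avoids families of t-structures. The chain of subobjects used for \three\ is a version of the classical radical series of a module.

Sections~\ref{sec:compact} and~\ref{sec:linearisation} verify the hypotheses of Theorem~\ref{thm:curve} and construct the divisor class. They follow \cite[Lemmas~5.1.1 and~6.1.5]{BCZ17}, with alterations in place of resolutions, and they include full proofs. No result from the papers just discussed is used as an input.

\subsection{Running assumptions and notation}
The field $\kk$ is algebraically closed, of any characteristic. Schemes are separated and of finite type over $\kk$. Curves are integral, and points are closed unless called generic. We write $D(X)$ for the bounded derived category of coherent sheaves, and $D_c(X)$ and $\Dperf(X)$ for the subcategories of objects with proper support and of perfect objects. Pullback, pushforward and tensor product are derived. The space $N^1(S)$ is $\Pic(S)\otimes\RR$ modulo the classes of degree zero on all proper curves; its elements are linear functions on the group $N_1(S)$ of numerical classes of proper $1$-cycles.

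\section{Semistable objects parametrised by a curve}\label{sec:curve}

This section proves Theorem~\ref{thm:curve}, whose hypotheses and notation are in force throughout. Let $g$ be the genus of $C$.

\subsection{On slicings}
We need only the first properties of a stability condition \cite[Sections~3 and~5]{Bri07}. It consists of a homomorphism $Z\colon K(\cD)\to\CC$ and a slicing $\cP$, with $Z(A)\in\RR_{>0}\,e^{\pi i\phi}$ for $0\neq A\in\cP(\phi)$. For an interval $I$, the category $\cP(I)$ consists of the objects whose Harder--Narasimhan factors have phases in $I$. We have $\cP(\phi)[1]=\cP(\phi+1)$, and $\Hom(A,B)=0$ if every phase of $A$ exceeds every phase of $B$. A nonzero object admits a nonzero map from its first Harder--Narasimhan factor, and a nonzero map to its last.

The category $\cA:=\cP((0,1])$ is the heart of a bounded t-structure on $\cD$, with cohomology functors $H^i$. The additive function $\Im Z$ is non-negative on $\cA$, and vanishes exactly on $\cP(1)$. Hence $\cP(1)$ is closed under subobjects, quotients and extensions in $\cA$. Its simple objects are called \emph{stable}, and two of its objects are \emph{S-equivalent} if they have the same Jordan--H\"older factors, counted with multiplicity.

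\subsection{A vanishing lemma}
Let $s\colon L\to M$ be a nonzero map of line bundles on $C$. It is injective and its cokernel is an iterated extension of skyscraper sheaves, so $Q:=\Phi(\cok s)$ lies in $\cP(1)$. In the exact triangle
\begin{equation}\label{eqn:triangle}
Q[-1]\lra\Phi(L)\xrightarrow{\ \Phi(s)\ }\Phi(M)\lra Q,
\end{equation}
the outer terms therefore have phases $0$ and $1$. Any two line bundles contain a common invertible subsheaf, so
\begin{equation}\label{eqn:d}
\Im Z(\Phi(L))=d\quad\text{for every line bundle }L.
\end{equation}
The long exact sequences of \eqref{eqn:triangle} also show that composition with $\Phi(s)$ gives maps
\begin{align}
\Hom(T,\Phi(L))&\to\Hom(T,\Phi(M)), \label{eqn:cov}\\
\Hom(\Phi(M),T)&\to\Hom(\Phi(L),T) \label{eqn:contra}
\end{align}
with the following properties. The map \eqref{eqn:cov} is injective for $T\in\cP(>0)$ and bijective for $T\in\cP(>1)$. The map \eqref{eqn:contra} is injective for $T\in\cP(<1)$ and bijective for $T\in\cP(<0)$.

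\begin{lemma}\label{lem:vanishing}
Fix $T\in\cD$, and let $L$ range over the line bundles on $C$.
\begin{enumerate}
\item[\one] If $T\in\cP(>0)$, then $\Hom(T,\Phi(L))=0$ for $\deg L\ll0$.
\item[\two] If $T\in\cP(<1)$, then $\Hom(\Phi(L),T)=0$ for $\deg L\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \one, suppose that $u\colon T\to\Phi(L)$ is nonzero. The map
\[
\Hom(L,\cO_C)\lra\Hom(T,\Phi(\cO_C)),\qquad s\longmapsto\Phi(s)\circ u
\]
is $\kk$-linear, and it has no kernel because \eqref{eqn:cov} is injective for each $s\neq0$. Riemann--Roch gives
\[
1-g-\deg L\leq\dim\Hom(L,\cO_C)\leq\dim\Hom(T,\Phi(\cO_C))<\infty,
\]
which bounds $\deg L$ from below. For \two, a nonzero $u\colon\Phi(L)\to T$ likewise gives an injection $s\mapsto u\circ\Phi(s)$ from $\Hom(\cO_C,L)$ to $\Hom(\Phi(\cO_C),T)$, which bounds $\deg L$ from above.
\end{proof}

\subsection{Degree and S-equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
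Each assertion takes one step.

\smallskip
\noindent\textsc{Step 1}: \emph{The degree is non-negative.}
Fix a line bundle $L$ and a point $c$. By the bijections \eqref{eqn:cov} and \eqref{eqn:contra}, and by Lemma~\ref{lem:vanishing} with $n\gg0$, we have
\begin{align*}
\Hom(T,\Phi(L))&\cong\Hom(T,\Phi(L(-nc)))=0 &&\text{for }T\in\cP(>1),\\
\Hom(\Phi(L),T)&\cong\Hom(\Phi(L(nc)),T)=0 &&\text{for }T\in\cP(<0).
\end{align*}
Thus $\Phi(L)\in\cP([0,1])$. In other words, its truncation triangle has the form
\begin{equation}\label{eqn:truncation}
H^0(\Phi(L))\lra\Phi(L)\lra H^1(\Phi(L))[-1],\qquad\text{with }H^1(\Phi(L))\in\cP(1).
\end{equation}
Now \eqref{eqn:d} gives $d=\Im Z(H^0(\Phi(L)))\geq0$.

\smallskip
\noindent\textsc{Step 2}: \emph{Degree zero implies S-equivalence.}
If $d=0$, then by Step~1 both $H^0(\Phi(L))$ and $H^1(\Phi(L))$ lie in $\cP(1)$, for every $L$. Fix a stable object of $\cP(1)$, and let $\mu(A)$ be its Jordan--H\"older multiplicity in $A\in\cP(1)$. The integer
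\[
\delta(L):=\mu\big(H^0(\Phi(L))\big)-\mu\big(H^1(\Phi(L))\big)
\]
depends only on the isomorphism class of $L$. For $x\in C$, the inclusion $L(-x)\subset L$ yields an exact sequence
\[
0\to H^0(\Phi(L(-x)))\to H^0(\Phi(L))\to E_x\to H^1(\Phi(L(-x)))\to H^1(\Phi(L))\to0
\]
in $\cP(1)$, so $\delta(L)-\delta(L(-x))=\mu(E_x)$. For any divisor $D=\sum n_xx$ it follows that
\[
\sum n_x\,\mu(E_x)=\delta(\cO_C(D))-\delta(\cO_C).
\]
The right side depends only on the linear equivalence class of $D$, and the left side is non-negative when $D$ is effective. Given $c,c'\in C$ and $n>0$, the divisor $(n+g)c-nc'$ has degree $g$, so by Riemann--Roch it is linearly equivalent to an effective divisor. Therefore
\[
(n+g)\,\mu(E_c)\geq n\,\mu(E_{c'}).
\]
Letting $n\to\infty$ gives $\mu(E_c)\geq\mu(E_{c'})$, and equality holds by symmetry. As the stable object was arbitrary, $E_c$ and $E_{c'}$ are S-equivalent.

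\smallskip
\noindent\textsc{Step 3}: \emph{S-equivalence implies degree zero.}
Suppose that the $E_c$ are S-equivalent for all $c$ in an infinite set $\Sigma$. Let $m$ be their common length, and $F$ the direct sum of their stable factors. Define a chain $G_0\supseteq G_1\supseteq\dots\supseteq G_m$ in $\cA$ by
\[
G_0:=H^0(\Phi(\cO_C)),\qquad G_{j+1}:=\ker\big(G_j\to F^{\oplus n_j}\big),
\]
where the components of the map form a basis of $\Hom(G_j,F)$. Each $G_j/G_{j+1}$ embeds in $F^{\oplus n_j}$ and so lies in $\cP(1)$. Hence
\[
\Im Z(G_m)=\Im Z(G_0)=d,
\]
and it is enough to show that $G_m=0$.

Let $c\in\Sigma$, and choose a Jordan--H\"older filtration $E_c=E^0\supset\dots\supset E^m=0$. If a map $f\colon G_0\to E_c$ sends $G_j$ into $E^j$, then it sends $G_{j+1}$ into $E^{j+1}$, because $E^j/E^{j+1}$ is a summand of $F$ and every map $G_j\to F$ kills $G_{j+1}$. By induction, every map $G_0\to E_c$ kills $G_m$.

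Now let $u$ be the composition $G_m\hookrightarrow G_0\to\Phi(\cO_C)$, with second arrow as in \eqref{eqn:truncation}. For distinct points $c_1,\dots,c_n\in\Sigma$ there is an exact triangle
\[
\Phi\big(\cO_C(-c_1-\dots-c_n)\big)\lra\Phi(\cO_C)\lra E_{c_1}\oplus\dots\oplus E_{c_n}.
\]
We have just seen that $u$ becomes zero in the third term, so it factors through the first. Since $G_m\in\cP(>0)$ and $n$ can be arbitrarily large, Lemma~\ref{lem:vanishing}\one\ gives $u=0$. But $H^0(u)$ is the inclusion of $G_m$ in $G_0$, so $G_m=0$.
\end{proof}

\section{Stability conditions for compact support}\label{sec:compact}

The aim of this section is to check that $D_c(Y)$ has the two finiteness properties required in Theorem~\ref{thm:curve}.

\subsection{Compact support}
We begin with two standard facts.

\begin{lemma}\label{lem:finite}
Let $f\colon X\to X'$ be a morphism, and let $F\in D(X)$.
\begin{enumerate}
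\item[\one] If $\supp(F)$ is proper over $X'$, then $f_*F\in D(X')$. Moreover, $f_*$ sends $D_c(X)$ to $D_c(X')$.
\item[\two] For $G\in D_c(X)$, the space $\Hom(F,G)$ has finite dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
In \one\ we may take $F$ to be a sheaf, and regard it as a sheaf on its scheme-theoretic support. The first claim is then the coherence of proper direct images. The second follows, because a proper subscheme of $X$ is proper over $X'$ and has closed, proper image. For \two, the sheaves $\mathcal{E}xt^b(F,G)$ are coherent, have proper support, and vanish for $b\ll0$. So in the spectral sequence $H^a(X,\mathcal{E}xt^b(F,G))\Rightarrow\Hom(F,G[a+b])$ the terms have finite dimension, and only finitely many with $a+b=0$ are nonzero.
\end{proof}

\subsection{Numerical Grothendieck groups}
For $P\in\Dperf(Y)$ and $F\in D_c(Y)$, the complex $\mathbf{R}\Hom(P,F)=\mathbf{R}\Gamma(P^\vee\otimes F)$ has cohomology of finite total dimension by Lemma~\ref{lem:finite}\one. Let $\chi(P,F)$ be its Euler characteristic. By definition, $\Knumc(Y)$ is the quotient of $K(D_c(Y))$ by the common kernel of the forms $\chi(P,-)$.

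\begin{lemma}\label{lem:rank}
Finitely many forms $\chi(P_1,-),\dots,\chi(P_r,-)$ embed $\Knumc(Y)$ in $\ZZ^r$. In particular, $\Knumc(Y)$ is a lattice, and each homomorphism $\Knumc(Y)\to\RR$ is a real linear combination of these forms.
\end{lemma}

\begin{proof}
The forms $\chi(P,-)$ separate the elements of $\Knumc(Y)$, so it suffices to show that $\Knumc(Y)\otimes\QQ$ has finite dimension. When $Y$ is smooth and projective, this follows from Hirzebruch--Riemann--Roch and the finite rank of the group of cycles modulo numerical equivalence \cite[Theorem~3.5]{Kle68}. For the other cases, note that any morphism $f$ induces a map $f_*$ on the groups $\Knumc$, since $\chi(P,f_*F)=\chi(f^*P,F)$.

Suppose that $j\colon Y\to\overline Y$ is an open immersion into a smooth projective scheme. Coherent sheaves extend from $Y$ to $\overline Y$, so the classes $j^*P$ generate $K(\Dperf(Y))$. Hence $j_*\colon\Knumc(Y)\to\Knumc(\overline Y)$ is injective, which settles this case.

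In general, de Jong's theorem \cite[Theorem~4.1]{dJ96}, applied to the reduced irreducible components of $Y$, gives a proper surjection $\pi\colon Y'\to Y$ with $Y'$ open in a smooth projective scheme. The group $K(D_c(Y))$ is generated by the classes $[\cO_W]$ of proper subvarieties $W\subseteq Y$. Choose a closed subvariety $W'\subseteq\pi^{-1}(W)$ that is generically finite over $W$, of degree $e>0$. Then $W'$ is proper, and $\pi_*[\cO_{W'}]-e[\cO_W]$ is a combination of classes of proper subvarieties of smaller dimension. By induction on $\dim W$, the map $\pi_*\colon\Knumc(Y')\otimes\QQ\to\Knumc(Y)\otimes\QQ$ is surjective.
\end{proof}

\subsection{The support property}
The next notion is that of \cite[Definition~5.2.1]{BCZ17}.

\begin{definition}\label{def:stab}
A stability condition $(Z,\cP)$ on $D_c(Y)$ is a \emph{numerical stability condition for compact support} if $Z$ factors through $\Knumc(Y)$, and if some quadratic form on $\Knumc(Y)\otimes\RR$ is negative definite on $\ker Z$ and non-negative on the classes of semistable objects.
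\end{definition}

\begin{lemma}\label{lem:length}
For such a stability condition, every $\cP(\phi)$ has finite length.
\end{lemma}

\begin{proof}
Fix a norm on $\Knumc(Y)\otimes\RR$. The unit vectors on which the quadratic form is non-negative form a compact set that misses $\ker Z$. So there is $\epsilon>0$ with $|Z(A)|\geq\epsilon\|[A]\|$ for all semistable $A$. The classes $[A]$ are nonzero points of a lattice, so $|Z(A)|$ has a positive lower bound. Since $|Z|$ is additive on exact sequences in $\cP(\phi)$, the lemma follows.
\end{proof}

\section{The divisor class of a family}\label{sec:linearisation}

It remains to construct $\ell_{\cE,\sigma}$ and to deduce Theorem~\ref{thm:main}. Let $p$ and $q$ be the projections from $Y\times S$ to $Y$ and to $S$.

\subsection{Determinant line bundles}
An object of $D(Y\times S)$ is \emph{$S$-perfect} if it can be represented, locally on $S$, by a bounded complex of $S$-flat coherent sheaves.

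\begin{definition}\label{def:family}
A \emph{family of $\sigma$-semistable objects of class $\vv\in\Knumc(Y)$} is an $S$-perfect object $\cE\in D(Y\times S)$ whose derived fibres $\cE_s$, for $s\in S$, are $\sigma$-semistable objects of $D_c(Y)$ of class $\vv$, with phases in one interval $(\phi,\phi+1]$.
\end{definition}

Assume from now on the hypotheses of Theorem~\ref{thm:main}. The number $Z(\vv)\neq0$ determines the phase of $\cE_s$ modulo $2$, so all fibres have the same phase. Dividing $Z$ by $-Z(\vv)$ and translating the phases changes neither \eqref{eqn:ell} nor S-equivalence. We may therefore assume that
\[
Z(\vv)=-1\qquad\text{and}\qquad\cE_s\in\cP(1)\ \text{ for all }s\in S.
\]

For $F\in D_c(S)$, the complex $\cE\otimes q^*F$ is bounded because $\cE$ is $S$-perfect. Its cohomology is coherent and supported on the proper set $\supp(\cE)\cap q^{-1}(\supp F)$. By Lemma~\ref{lem:finite}\one, we obtain a $\kk$-linear exact functor
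\[
\Phi_\cE\colon D_c(S)\lra D_c(Y),\qquad F\longmapsto p_*(\cE\otimes q^*F),
\]
and $\Phi_\cE(\cO_s)\cong\cE_s$.

\begin{lemma}\label{lem:class}
There is a class $\ell_{\cE,\sigma}\in N^1(S)$ such that
\[
\ell_{\cE,\sigma}\cdot C=\Im Z\big(\Phi_\cE(\nu_*\cO_{\widetilde C})\big)=\Im Z\big(\Phi_\cE(\cO_C)\big)
\]
for every proper curve $C\subseteq S$, where $\nu\colon\widetilde C\to S$ is the map from the normalisation of $C$.
\end{lemma}

\begin{proof}
For $P\in\Dperf(Y)$, set $K_P:=q_*(\cE\otimes p^*P^\vee)$. This lies in $D(S)$ by Lemma~\ref{lem:finite}\one. The projection formula for $p$ and for $q$ gives
\[
\mathbf{R}\Hom(P,\Phi_\cE(F))\cong\mathbf{R}\Gamma(S,K_P\otimes F)\qquad\text{for }F\in D_c(S).
\]
Taking $F=\cO_s$ shows that the derived fibre of $K_P$ at $s$ is the bounded complex $\mathbf{R}\Hom(P,\cE_s)$. The minimal free resolution of $K_P$ over $\cO_{S,s}$ is therefore finite. So $K_P$ is perfect of rank $\chi(P,\vv)$, and it has a determinant line bundle whose formation commutes with pullback \cite{KM76}. Taking $F=\nu_*\cO_{\widetilde C}$ and using Riemann--Roch, we find
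\[
\chi\big(P,\Phi_\cE(\nu_*\cO_{\widetilde C})\big)=\chi(\widetilde C,\nu^*K_P)=\det(K_P)\cdot C+\chi(\cO_{\widetilde C})\,\chi(P,\vv).
\]
By Lemma~\ref{lem:rank} we can write $\Im Z=\sum_ia_i\,\chi(P_i,-)$ with $a_i\in\RR$. Put $\ell_{\cE,\sigma}:=\sum_ia_i[\det K_{P_i}]$. The first equality follows because $\sum_ia_i\,\chi(P_i,\vv)=\Im Z(\vv)=0$. The second holds because $\nu_*\cO_{\widetilde C}/\cO_C$ has finite length and $\Im Z(\cE_s)=0$ for all $s$.
\end{proof}

\subsection{Positivity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The class from Lemma~\ref{lem:class} satisfies \eqref{eqn:ell}. Given a proper curve $C\subseteq S$, consider
\[
\Phi:=\Phi_\cE\circ\nu_*\colon D(\widetilde C)\lra D_c(Y).
\]
It sends $\cO_x$ to $\cE_{\nu(x)}\in\cP(1)$. Lemmas~\ref{lem:finite}\two\ and~\ref{lem:length} show that Theorem~\ref{thm:curve} applies, and $d=\ell_{\cE,\sigma}\cdot C$ by Lemma~\ref{lem:class}. Part \one\ of that theorem says that $\ell_{\cE,\sigma}$ is nef. As $\widetilde C\to C$ is surjective, parts \two\ and \three\ give statements \one\ and \two\ of Theorem~\ref{thm:main}. Finally, if $\cE_c$ and $\cE_{c'}$ are S-equivalent for all $(c,c')$ in a dense open subset of $C\times C$, then some S-equivalence class occurs at infinitely many points, so the degree is zero. Conversely, in degree zero all pairs are S-equivalent.
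\end{proof}

\begin{remark}
Formula \eqref{eqn:ell} extends to any proper one-dimensional subscheme $C\subseteq S$. Indeed, if its cycle is $\sum m_iC_i$, then $[\cO_C]-\sum m_i[\cO_{C_i}]$ is a combination of classes of points, on which $\Im Z\circ\Phi_\cE$ vanishes.
\end{remark}

\begin{remark}
The support property was used only for Lemma~\ref{lem:length}. Theorem~\ref{thm:main} therefore holds whenever $Z$ factors through $\Knumc(Y)$ and the slice containing the fibres has finite length. This covers the variant in \cite[Remark~5.1.2]{BCZ17}, where stability conditions are taken with respect to a homomorphism from $\Knumc(Y)$ to another lattice.
\end{remark}

\begin{thebibliography}{HKKP26}

\bibitem[AP06]{AP06}
D.~Abramovich and A.~Polishchuk, \emph{Sheaves of t-structures and valuative criteria for stable complexes}, J. Reine Angew. Math. \textbf{590} (2006), 89--130.

\bibitem[BCZ17]{BCZ17}
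A.~Bayer, A.~Craw and Z.~Zhang, \emph{Nef divisors for moduli spaces of complexes with compact support}, Selecta Math. (N.S.) \textbf{23} (2017), 1507--1561. Numbering as in arXiv:1602.00863.

\bibitem[BLM+21]{BLM+21}
A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry and P.~Stellari, \emph{Stability conditions in families}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{133} (2021), 157--325.

\bibitem[BM14]{BM14}
A.~Bayer and E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014), 707--752.

\bibitem[Bri07]{Bri07}
T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem[dJ96]{dJ96}
A.~J. de~Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{83} (1996), 51--93.

\bibitem[HKKP26]{HKKP26}
F.~Haiden, L.~Katzarkov, M.~Kontsevich and P.~Pandit, \emph{Towards categorical K\"ahler geometry}, arXiv:2609.00978.

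\bibitem[Kle68]{Kle68}
S.~Kleiman, \emph{Algebraic cycles and the Weil conjectures}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 359--386.

\bibitem[KM76]{KM76}
F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli space of stable curves I: Preliminaries on ``det'' and ``Div''}, Math. Scand. \textbf{39} (1976), 19--55.

\bibitem[MS17]{MS17}
E.~Macr\`i and B.~Schmidt, \emph{Lectures on Bridgeland stability}, in: Moduli of curves, Springer, 2017; arXiv:1607.01262.

\bibitem[MY26]{MY26}
Y.~Mizuno and T.~Yoshida, \emph{Projectivity of Bridgeland moduli spaces}, arXiv:2612.36353.

\bibitem[NTT26]{NTT26}
H.~Nuer, T.~Tajakka and S.~Tirabassi, \emph{Projectivity of Bridgeland moduli spaces on twisted varieties}, arXiv:2612.35369.

\bibitem[Pol07]{Pol07}
A.~Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. \textbf{7} (2007), 109--134.

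\end{thebibliography}

\end{document}
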